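\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage,microtype,hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Line Shellings of Geometric Lattices via Descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman, Dorpalen-Barry, Nathanson, Partida, and Prime proved that any nested set
complex of a matroid is shelled by sorting the vertices of a normal complex
lexicographically. We give a short, self-contained proof of their theorem. It rests on
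two facts: a descent of a facet can be exchanged to reach an earlier facet, and two
facets which contain each other's descents are equal.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to shell a complex. Bruggesser--Mani sort the facets of a
polytope by a linear functional on the dual polytope \cite{BM}, and Bj\"orner sorts the
maximal chains of a geometric lattice by their label sequences \cite{Bj80}.
Backman--Dorpalen-Barry--Nathanson--Partida--Prime recently showed that the first method
works in the setting of the second \cite{BDNPP}.

Their result concerns nested set complexes \cite{DP,FK}, a family which includes the order
complex of the lattice of flats of a matroid. Each of these complexes is realized by a
simplicial fan, the Bergman fan \cite{AK,FS}. The role of the dual polytope is played by a
cubical normal complex of Nathanson--Ross \cite{NR}, which has a vertex $v_N$ for each
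facet $N$ of the nested set complex.

\begin{theorem}[{\cite[Theorem 1]{BDNPP}}]\label{thm:main}
Let $M$ be a loopless matroid on a linearly ordered ground set, and let $B$ be a building
set for its lattice of flats $\cL$. Fix any cubical normal complex for the Bergman fan
$\Sigma_{\cL,B}$. Then listing the facets $N$ of the nested set complex $\Delta(\cL,B)$ in
lexicographic order of the vertices $v_N$, largest first, gives a shelling order.
\end{theorem}

The proof in \cite{BDNPP} is an induction on dimension. It identifies links with nested
set complexes of other matroids, and facets of the normal complex with their normal
complexes. It then builds a second order on facets, the NL-order, follows its labels into
links, and shows that the two orders have the same minimum.

The proof given here needs no induction, links, contractions, or second order. Each facet
$N$ is a labeled forest and so has a set of descents $\Des(N)\subseteq N$. We prove two
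statements.
\begin{itemize}
\item If $\Des(N)\subseteq N'$ and $\Des(N')\subseteq N$, then $N=N'$
(Proposition~\ref{prop:unique}).
\item If $X\in\Des(N)$, then $N\setminus\{X\}$ lies in an earlier facet
(Proposition~\ref{prop:exchange}).
\end{itemize}
Together they force $N$ to be the first facet containing $\Des(N)$, and the theorem
follows. The facts about nested sets that enter the proof, including purity, are derived
below from the definitions.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:examples} contains two
examples. We prove the first statement above in Section~\ref{sec:combinatorics}, and the
second statement and the theorem in Section~\ref{sec:proof}.

\subsection{Additional Related Works}

Three of our ingredients are adapted from \cite{BDNPP}. The labeling of a nested set, which
extends Bj\"orner's labeling of a chain, comes from Section~5.1 there. The flat inserted in
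Lemma~\ref{lem:insert} is modeled on the construction of the NL-minimal facet in the same
section. The comparison of a coordinate with an average, used in
Proposition~\ref{prop:exchange}, appears in Section~5.3 there for one-dimensional normal
complexes. Our contribution is Proposition~\ref{prop:unique}, together with the
observation that this comparison can be made directly in any dimension.

Coron--Ferroni--Li proved that nested set complexes are vertex decomposable, for a class
of lattices containing the geometric ones, by analyzing links and deletions \cite{CFL}.
That theorem implies shellability, but it is not a statement about the order in
Theorem~\ref{thm:main}. They also obtain a descent formula for the $h$-vector. For Boolean
matroids such a formula is due to Postnikov--Reiner--Williams \cite[Section~8]{PRW}.
Verifying a shelling by finding the minimal new face of each facet is a standard method
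\cite[Section~7.2]{Bj92}, and our last step is in the spirit of Kalai's use of
orientations with a unique sink on each face \cite{Kalai}.

\section{Background}\label{sec:background}

\subsection{Shellings}

A linear order $\prec$ on the facets of a pure simplicial complex is a \Dfn{shelling order}
if, whenever $N'\prec N$, there are a vertex $X\in N\setminus N'$ and a facet $N''\prec N$
containing $N\setminus\{X\}$. In that case
$N\cap N'\subseteq N\cap N''=N\setminus\{X\}$.

\subsection{Matroids and the nested set complex}

Throughout, $M$ is a loopless matroid of rank $r$ on a finite linearly ordered set $E$.
Parallel elements are allowed. Flats are subsets of $E$, and $F\vee i$ denotes the closure
of $F\cup\{i\}$. If $F$ is a flat and $i\notin F$, then the rank of $F\vee i$ is one more
than that of $F$.

Let $B$ be a set of nonempty flats. The \Dfn{factors} of a flat $F$ are the maximal members
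of $B$ contained in $F$, and $\max(B)$ is the set of factors of $E$. We call $B$ a
\Dfn{building set} if, for each nonempty flat $F$ with factors $G_1,\dots,G_k$, the join map
\[
[\emptyset,G_1]\times\dots\times[\emptyset,G_k]\longrightarrow[\emptyset,F]
\]
is an isomorphism of posets. Each atom below $F$ then lies below exactly one $G_j$, so the
factors of $F$ partition $F$. Two intersecting members $X,Y$ of $B$ therefore lie in a
single factor of $X\vee Y$, which must be $X\vee Y$ itself. Thus:
\begin{equation}\label{B}\tag{B}
\text{if $X,Y\in B$ and $X\cap Y\neq\emptyset$, then $X\vee Y\in B$.}
\end{equation}

A set $N$ with $\max(B)\subseteq N\subseteq B$ is \Dfn{nested} if no antichain of two or
more members of $N$ has its join in $B$. Since the join of a family is the join of its
maximal members, this condition can be restated as follows:
\begin{equation}\label{N}\tag{N}
\text{if the join of a subset $T\subseteq N$ belongs to $B$, then it belongs to $T$.}
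\end{equation}
The \Dfn{nested set complex} $\Delta(\cL,B)$ has the faces $N\setminus\max(B)$, for $N$
nested. We identify this face with $N$, so a \Dfn{facet} is a maximal nested set.

By \eqref{B} and \eqref{N}, two members of a nested set $N$ are comparable or disjoint.
Hence $N$ is a forest under inclusion, whose roots $\max(B)$ partition $E$. The
\Dfn{children} of $P\in N$ are the maximal members of $N$ properly contained in $P$, and
$P$ is their \Dfn{parent}.

\begin{definition}[Blocks and Descents]
Let $N$ be nested. For $i\in E$, let $N(i)$ be the smallest member of $N$ containing $i$.
For $P\in N$, let $U_N(P)$ be the union of the children of $P$. The \Dfn{block} of $P$ is
\[
\beta_N(P)=P\setminus U_N(P)=\{i\in E: N(i)=P\}.
\]
The blocks are nonempty by \eqref{N}, and they partition $E$. The \Dfn{label} of $P$ is
$m_N(P)=\min\beta_N(P)$. A member $X\in N\setminus\max(B)$ with parent $P$ is a
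\Dfn{descent} if $m_N(X)>m_N(P)$. We write $\Des(N)$ for the set of descents.
\end{definition}

\subsection{Bergman fans and normal complexes}

Let $e_X\in\R^E$ be the indicator vector of $X\subseteq E$. The \Dfn{Bergman fan}
$\Sigma_{\cL,B}$ has one cone $\sigma_N$ for each nested set $N$, with relative interior
\[
\sigma_N^\circ=\Big\{\sum_{X\in N}\lambda_Xe_X:\ \lambda_X>0
\text{ for all }X\in N\setminus\max(B)\Big\}.
\]
A vector $c\in\R^B$ is \Dfn{cubical} if each $\sigma_N^\circ$ contains a point $v_N$ with
\begin{equation}\label{eq:hyperplanes}
\langle v_N,e_X\rangle=c_X\qquad\text{for all }X\in N.
\end{equation}
The \Dfn{cubical normal complex} of such a vector is obtained by truncating the cones along
these hyperplanes; see \cite{NR} and \cite[Section~2.4]{BDNPP}. Only the points $v_N$ matter
here. They are distinct, since they lie in the relative interiors of different cones. For
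facets $N$ and $N'$, write $N'\prec N$ if $v_{N'}$ is larger than $v_N$ in the first
coordinate where they differ. This is the order in Theorem~\ref{thm:main}.

The coordinates of $v_N$ can be read from the forest. The span of $\{e_X:X\in N\}$ consists
of the vectors which are constant on each block. So \eqref{eq:hyperplanes} has a unique
solution in this span, and its value on the block of $P$ is
\begin{equation}\label{eq:value}
a_N(P)=\frac{1}{|\beta_N(P)|}\Big(c_P-\sum_{X\text{ child of }P}c_X\Big).
\end{equation}
If $X$ has parent $P$, the coefficient of $e_X$ in this solution is $a_N(X)-a_N(P)$. Hence
$c$ is cubical if and only if, for every nested set $N$,
\begin{equation}\label{eq:cubical}
a_N(X)>a_N(P)\qquad\text{whenever $X$ is a child of $P$ in $N$.}
\end{equation}

\section{Illustration of Main Result}\label{sec:examples}

The proof does not depend on this section.

\subsection{An Exchange}

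Take the broom matroid of \cite[Section~3]{BDNPP}, which has rank $3$, ground set
$E=\{0,1,2,3\}$, and rank two flats $01,02,03,123$. We use the building set
$B=\{0,1,2,3,01,123,E\}$ and the cubical vector $c_X=|X|(4-|X|)$. The table lists the
facets in the order $\prec$.
\[
\begin{array}{l|l|l|l}
N & \text{blocks} & v_N & \Des(N)\\ \hline
\{0,01,E\} & 0,\ 1,\ 23 & (3,1,-2,-2) & \emptyset\\
\{0,2,E\} & 0,\ 2,\ 13 & (3,-3,3,-3) & \{2\}\\
\{0,3,E\} & 0,\ 3,\ 12 & (3,-3,-3,3) & \{3\}\\
\{1,01,E\} & 1,\ 0,\ 23 & (1,3,-2,-2) & \{1\}\\
\{1,123,E\} & 1,\ 23,\ 0 & (-3,3,0,0) & \{123\}\\
\{2,123,E\} & 2,\ 13,\ 0 & (-3,0,3,0) & \{2,123\}\\
\{3,123,E\} & 3,\ 12,\ 0 & (-3,0,0,3) & \{3,123\}
\end{array}
\]
Each facet is the first to contain its own descent set. Deleting the descent $123$ from
$\{2,123,E\}$ merges two blocks into the block $013$, on which $v_N$ has average $-1$.
Inserting the flat $0$ splits this block again, now with its least element in the child.
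The coordinate indexed by $0$ moves from below the average to above it, so the new facet
$\{0,2,E\}$ comes earlier.

\subsection{The Direction of the Order}

The examples and the proof in \cite{BDNPP} list the largest vertex first, as we do,
although the inequality displayed in their definition of the normal complex order points
the other way. The theorem would be false with the smallest vertex first.

To see this, take the uniform matroid of rank $3$ on $E=\{1,\dots,5\}$, and let $B$ consist
of all nonempty flats. Put $c_E=0$, put $c_i=4$ for all points, and put $c_{ij}=6$ for all
pairs except that $c_{23}=c_{45}=7$. This vector satisfies \eqref{eq:cubical}. The vertex
of $\{i,ij,E\}$ has entry $4$ at $i$, entry $c_{ij}-4$ at $j$, and entry $-c_{ij}/3$
elsewhere. The first coordinate takes its least value $-7/3$ exactly on the edges
$\{2,23\}$, $\{3,23\}$, $\{4,45\}$, $\{5,45\}$. These form a disconnected graph, so no
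shelling begins with them.

\section{Combinatorics of Nested Set Complexes: Blocks and Descents}
\label{sec:combinatorics}

The first lemma is well known \cite[Proposition~2.8]{FK}, as is the purity statement in
Corollary~\ref{cor:facets} \cite[Corollary~4.3]{FM}. We include their short proofs.

\begin{lemma}\label{lem:union}
The union of any subset $T$ of a nested set is a flat.
\end{lemma}

\begin{proof}
Let $F$ be the join of $T$. Each member of $T$ lies in one factor of $F$. Joins in a
product are computed coordinatewise, so each factor of $F$ is the join of the members of
$T$ that it contains. By \eqref{N}, each factor belongs to $T$. As the factors cover $F$,
the union of $T$ is $F$.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $S$ be nested, $i\in E$, and $P=S(i)$. If $U_S(P)\vee i\neq P$, then there is
$A\in B\setminus S$ such that $i\in A\subsetneq P$ and $S\cup\{A\}$ is nested.
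\end{lemma}

\begin{proof}
Let $A$ be the factor of $F=U_S(P)\vee i$ containing $i$. Then $i\in A\subsetneq P=S(i)$, so
$A\notin S$. Suppose that an antichain $A,Y_1,\dots,Y_k$, with $k\geq1$ and all
$Y_j\in S$, has join $J\in B$. By \eqref{B}, the flat
$P\vee J=P\vee Y_1\vee\dots\vee Y_k$ belongs to $B$. It contains $A$, so it is none of the
$Y_j$, and by \eqref{N} it is $P$. Thus each $Y_j$ is properly contained in $P$, and so lies
in $U_S(P)$. Now $A\subsetneq J\subseteq F$, which is impossible for a factor $A$ of $F$.
\end{proof}

\begin{corollary}\label{cor:facets}
Let $N$ be a facet.
\begin{enumerate}
\item If $P=N(i)$, then $P=U_N(P)\vee i$.
\item We have $|N|=r$. Hence $\Delta(\cL,B)$ is pure, and every nested set of size $r$ is a
facet.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:insert} and the maximality of $N$. For (2), list $N$ as
$X_1,\dots,X_s$ in weakly increasing order of size. The sets $F_k=X_1\cup\dots\cup X_k$ are
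flats by Lemma~\ref{lem:union}, with $F_0=\emptyset$ and $F_s=E$. If $i\in\beta_N(X_k)$,
then $i\notin F_{k-1}$, and $F_k=F_{k-1}\vee i$ by (1). So the rank rises by one at each
step, and $s=r$.
\end{proof}

The next proposition takes the place of the induction in \cite{BDNPP}.

\begin{proposition}\label{prop:unique}
If $N$ and $N'$ are facets with $\Des(N)\subseteq N'$ and $\Des(N')\subseteq N$, then
$N=N'$.
\end{proposition}

\begin{proof}
Suppose that $N\neq N'$. Since blocks are nonempty, there is a least $i\in E$ for which
$P=N(i)$ and $P'=N'(i)$ differ.

Let $X$ be a child of $P$ in $N$, and put $j=m_N(X)$, so that $j\neq i$. If $j<i$, then
$X=N(j)=N'(j)$. If $j>i$, then $X$ is a descent of $N$, because $i\geq m_N(P)$. In both
cases $X\in N'$.

By Corollary~\ref{cor:facets}(1), and since $i\in P'$, the flat $P\vee P'$ is the join of
$P'$ and the children of $P$ in $N$. All of these belong to $N'$, and $P\vee P'\in B$ by
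\eqref{B}. So $P\vee P'$ is one of them, by \eqref{N}. The only one containing $i$ is $P'$,
and therefore $P\subseteq P'$. By symmetry $P'\subseteq P$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The normal complex enters only through the following proposition.

\begin{proposition}\label{prop:exchange}
If $N$ is a facet and $X\in\Des(N)$, then some facet $N''\prec N$ contains
$N\setminus\{X\}$.
\end{proposition}

\begin{proof}
Let $P$ be the parent of $X$, and put
\[
S=N\setminus\{X\},\qquad R=\beta_S(P)=\beta_N(X)\sqcup\beta_N(P),\qquad i=\min R.
\]
Since $X$ is a descent, $i\in\beta_N(P)$. The sets $U_S(P)\subsetneq U_N(P)\subsetneq P$ are
flats by Lemma~\ref{lem:union}, so $U_S(P)\vee i$ has smaller rank than $P$.
Lemma~\ref{lem:insert} now gives a nested set $N''=S\cup\{A\}$ with $i\in A\subsetneq P$.
It has the same size as $N$, so it is a facet by Corollary~\ref{cor:facets}(2). Every member
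of $S$ containing $i$ contains $P$. Hence $A$ is a child of $P$ in $N''$, and
\[
R=\beta_{N''}(A)\sqcup\beta_{N''}(P),\qquad i\in\beta_{N''}(A).
\]

Each member of $S$ other than $P$ has the same children in $N$ as in $N''$. By
\eqref{eq:value}, the vectors $v_N$ and $v_{N''}$ therefore agree outside $R$. Both have
coordinate sum $c_P$ over $P$, so they have the same average $\mu$ over $R$. By
\eqref{eq:cubical}, each takes exactly two values on $R$, with the larger on the block of
the child. Since $i$ lies in the block of the parent in $N$ and in the block of the child
in $N''$,
\[
(v_N)_i<\mu<(v_{N''})_i.
\]
As $i=\min R$, this is the first coordinate in which the vectors differ. Thus
$N''\prec N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be a facet, and let $N_0$ be the first facet containing $\Des(N)$. If $N_0$ had a
descent outside $\Des(N)$, Proposition~\ref{prop:exchange} would give a still earlier facet
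containing $\Des(N)$. So $\Des(N_0)\subseteq\Des(N)\subseteq N$, and
Proposition~\ref{prop:unique} gives $N_0=N$.

Consequently, any facet $N'\prec N$ omits some $X\in\Des(N)$. By
Proposition~\ref{prop:exchange}, there is a facet $N''\prec N$ containing
$N\setminus\{X\}$. This is the shelling condition.
\end{proof}

We close with three by-products.

\begin{remark}[The $h$-vector]
The proof shows that a face of $N$ lies in no earlier facet exactly when it contains
$\Des(N)$. So the minimal new faces of the shelling do not depend on the normal complex, and
the $h$-polynomial of $\Delta(\cL,B)$ is $\sum_N t^{|\Des(N)|}$, summed over facets. Compare
the descent formulas of \cite{PRW,CFL}.
\end{remark}

\begin{remark}[One functional for all normal complexes]
The final argument applies to every linear order on the facets for which
Proposition~\ref{prop:exchange} holds. For example, let $\gamma\in\R^E$ have positive
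entries, each at least $|E|$ times the next. In the proof of that proposition, let $w$ equal
$\mu$ on $R$ and agree with $v_N$ elsewhere. Each of $v_{N''}-w$ and $w-v_N$ is a positive
multiple of a vector
\[
\frac{e_Q}{|Q|}-\frac{e_{R\setminus Q}}{|R\setminus Q|}
\qquad\text{with }i\in Q\subsetneq R,
\]
whose inner product with $\gamma$ is at least $\gamma_i/|Q|-\gamma_i/|E|>0$. So sorting the
facets by decreasing $\langle v_N,\gamma\rangle$, with ties broken arbitrarily, gives a
shelling for every cubical $c$.
\end{remark}

\begin{remark}[Existence]
To conclude from Theorem~\ref{thm:main} that $\Delta(\cL,B)$ is shellable, one needs a
cubical vector. Exponential choices are discussed in \cite[Section~2.4]{BDNPP} and go back to
Devadoss \cite{Dev}. One that works is $c_X=-3^{|X|}$. Indeed, let $X$ be a child of $P$ in
$N$, and put $u=|U_N(P)|$ and $b=|\beta_N(P)|$. The sum of $3^{|Y|}$ over the children $Y$
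of $P$ is at most $3^u$, so \eqref{eq:value} gives
\[
a_N(P)\leq-\frac{3^u(3^b-1)}{b}<-3^u\leq-3^{|X|}\leq a_N(X),
\]
which is \eqref{eq:cubical}.
\end{remark}

\end{document}
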